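# A short proof of the $n^{-3/4}$ lower bound for SDEs whose drift has a jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $dX_t=\mu(X_t)\,dt+dW_t$, where $\mu$ has a jump. We give a short, elementary proof that every approximation of $X_1$ from $n$ values of $W$ at fixed times has $L^1$-error at least $cn^{-3/4}$. The proof tests the error against a single stopped random walk. Apart from the jump, it requires only that $\mu$ be measurable and of linear growth.

## 1. Introduction

Consider the scalar equation

$$X_t=x_0+\int_0^t\mu(X_s)\,ds+W_t,\qquad t\in[0,1],\tag{1}$$

and the minimal errors

$$e_p(n)=\inf\big\|X_1-g(W_{t_1},\dots,W_{t_n})\big\|_{L^p},$$

where the infimum is over all $t_1,\dots,t_n\in[0,1]$ and all measurable $g:\mathbb R^n\to\mathbb R$.

### Previous results

The literature uses the following conditions.

- **(μ1)** $\mu$ is Lipschitz on each open interval into which finitely many points $\xi_1<\dots<\xi_k$ divide $\mathbb R$.
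- **(μ2)** $\mu$ has a Lipschitz derivative on each of these intervals.
- **(μ3)** $\mu(\xi_j+)\ne\mu(\xi_j-)$ for some $j$.

Müller-Gronbach and Yaroslavtseva [5] proved $e_p(n)\le C_pn^{-3/4}$ under (μ1) and (μ2). In [6] they proved $e_1(n)\ge cn^{-3/4}$ under (μ1)–(μ3) for bounded, increasing $\mu$. Ellinger [1, Theorem 1] removed boundedness and monotonicity. His theorem is the one we reprove.

The proofs in [6] and [1] resample all Brownian bridges between the observation times and estimate the mean-square distance between the two resulting solutions. They use density bounds, occupation-time estimates and a quantitative Gaussian covariance inequality. The proof in [1] also transforms (1) into an equation with Lipschitz coefficients. Both need the upper bound of [5], first to control remainders and then to pass from $L^2$ to $L^1$.

The simplest earlier approach that we know is Ellinger's later local coupling of noise [2]. It needs neither (μ2) nor the upper bound, and it allows non-constant diffusion coefficients. It still uses the transformation, a mean-square recursion and regularity of the density of $X_t$. Its conclusion is $e_2(n)\ge cn^{-3/4}$, which does not imply the $L^1$ theorem of [1].

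### The result

**Theorem.** *Let $\mu:\mathbb R\to\mathbb R$ be Borel measurable with $\sup_x|\mu(x)|/(1+|x|)<\infty$. Suppose that at some point $\xi$ the one-sided limits $\mu(\xi-)$ and $\mu(\xi+)$ exist and differ. Then for every $x_0\in\mathbb R$ there is $c>0$ such that*

$$\mathbb E\,\big|X_1-g(W_{t_1},\dots,W_{t_n})\big|\ \ge\ c\,n^{-3/4}$$

*for all $n\in\mathbb N$, all $t_1,\dots,t_n\in[0,1]$ and all measurable $g:\mathbb R^n\to\mathbb R$.*

Conditions (μ1) and (μ3) imply these hypotheses, so the theorem contains [1, Theorem 1].

The main novelty is the proof, which works directly in $L^1$. It uses no upper error bound, no transformation of the equation, no density estimate for $X$ and no error recursion. There are no remainder terms to absorb. As a by-product, (μ2) is dropped, and so is all continuity of $\mu$ apart from the two one-sided limits.

### The idea

Consider $n$ time cells of length of order $1/n$ that contain no observation. With probability bounded below, on the order of $\sqrt n$ of them begin with $X$ within $n^{-1/2}$ of the jump. In such a cell, with a fixed probability, reversing the noise moves the path to the other side of the jump. This shifts $X$ by order $1/n$ and changes no observation.

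Adding up the orientations of these cells gives a random walk $S$ that is orthogonal to every function of the observations and satisfies $|\mathbb E[SX_1]|\gtrsim \sqrt n/n$. Stopping the walk at height $n^{1/4}$ loses only a constant factor. The $L^1$-error is then at least of order $n^{-1/2}/n^{1/4}$.

Comparing solutions whose noises agree at the observation times is the idea of [6], and doing so one cell at a time is the idea of [2]. We also use reflection coupling [4], the second moment method and the stopping of martingales, all of which are classical. The new ingredient is the use of the stopped walk as a bounded test variable.

## 2. Preliminaries

Besides basic stochastic calculus, we use three textbook facts. The first two hold for every Borel drift of linear growth.

**(F1)** For every initial value, (1) has a pathwise unique strong solution. The solutions are integrable and form a strong Markov family. (For bounded $\mu$, existence and uniqueness are Zvonkin's theorem [7]; see [3, Proposition 5.5.17]. Localization and Gronwall's lemma extend them to linear growth and give integrability. For the strong Markov property see [3, Theorem 5.4.20].)

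**(F2)** The laws of $X$ and $x_0+W$ on $C[0,1]$ are equivalent. (This is Girsanov's theorem; see [3, Corollary 3.5.16 and Proposition 5.3.6].)

**(F3)** Every nonempty open subset of $\Omega=\{w\in C[0,1]:w(0)=0\}$ has positive Wiener measure.

By (F1) we may work on $\Omega$ with Wiener measure $\mathbb P$, coordinate process $W$ and its completed filtration $(\mathcal F_t)$. By translation we may assume $\xi=0$.

**Constants.** Write $\mu(0+)-\mu(0-)=2\varepsilon\gamma$ with $\varepsilon\in\{-1,1\}$ and $\gamma>0$. Choose $r\in(0,1]$ such that

$$\varepsilon\big(\mu(y)-\mu(x)\big)\ge\gamma\qquad\text{whenever }-r\le x<0<y\le r.\tag{2}$$

Put

$$K=1+\sup_{|x|\le8}|\mu(x)|,\qquad \tau=\Big(\frac r{6K}\Big)^2,\qquad\theta=\frac{\gamma}{12K}.$$

Then $\gamma\le K$, $\ 6\sqrt\tau\le r$ and $K\tau\le K\sqrt\tau\le1$. All constants below depend only on $\mu$ and $x_0$.

We use the following observation twice.

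**(B)** *Let $Y$ be continuous with $Y_s=y+\int_0^s\mu(Y_v)\,dv+\omega_s$ on $[0,t]$, where $t\le\tau$, $|y|\le1$ and $|\omega|\le5$ on $[0,t]$. Then $|\mu(Y)|\le K$ on $[0,t]$.*

Indeed, up to the first time that $|Y|=8$ we have $|Y|\le1+K\tau+5\le7$, so there is no such time in $[0,t]$.

**Unobserved cells.** Fix $n$ and $t_1,\dots,t_n$. Divide $[1-\tau,1]$ into $2n$ cells of length

$$h=\frac{\tau}{2n}.$$

At least $n$ of them contain no $t_j$ in their interior. Choose $n$ such cells $[a_i,a_i+h]$, with $a_1<\dots<a_n$. The rescaled noise in cell $i$,

$$w_i(s)=h^{-1/2}\,(W_{a_i+hs}-W_{a_i}),\qquad s\in[0,1],$$

is a Brownian motion independent of $\mathcal F_{a_i}$.

**Reversing a cell.** For $w\in\Omega$ let $\widehat w(s)=w(1)-w(1-s)$. This time reversal is an involution that preserves Wiener measure and the endpoint $w(1)$. Let $R_i:\Omega\to\Omega$ replace $w_i$ by $\widehat w_i$ and leave the path unchanged outside $(a_i,a_i+h)$.

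By independence of increments, $R_i$ is a measure-preserving involution. It fixes $W_{t_1},\dots,W_{t_n}$ and, almost surely, every $\mathcal F_{a_i}$-measurable random variable. In particular,

$$X^{(i)}=X\circ R_i$$

solves (1) with noise $R_iW$ and agrees with $X$ up to time $a_i$.

**Arches.** Let $A$ be the set of $w\in\Omega$ such that

$$|w|<4\ \text{ and }\ |\widehat w|<4\ \text{ on }[0,1],\qquad w>2\ \text{ and }\ \widehat w<-2\ \text{ on }[\theta,1-\theta].$$

The set $A$ is open. It contains the trapezoid $w(s)=3\min\{1,s/\theta,(1-s)/\theta\}$, for which $\widehat w=-w$. Hence $\alpha:=\mathbb P(A)>0$ by (F3).

## 3. Three lemmas

The first lemma says that reversing an arch at the jump shifts the solution by order $h$.

**Lemma 1.** *Almost surely on $\{|X_{a_i}|\le\sqrt h,\ w_i\in A\}$, the points $X_{a_i+h}$ and $X^{(i)}_{a_i+h}$ lie in $[-1,1]$, and*

$$\varepsilon\big(X_{a_i+h}-X^{(i)}_{a_i+h}\big)\ge\gamma h/2 .$$

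*Proof.* By (B), $|\mu|\le K$ along both paths during the cell. Since $Kh\le\sqrt h$, for $s\in[0,1]$ we have

$$\big|X_{a_i+hs}-\sqrt h\,w_i(s)\big|\le2\sqrt h,\qquad \big|X^{(i)}_{a_i+hs}-\sqrt h\,\widehat w_i(s)\big|\le2\sqrt h .$$

So both paths stay in $[-6\sqrt h,6\sqrt h]\subset[-r,r]$, and $X^{(i)}_{a_i+hs}<0<X_{a_i+hs}$ for $s\in[\theta,1-\theta]$. The two paths enter the cell at the same point and have the same total noise increment over it. Therefore (2) gives

$$\varepsilon\big(X_{a_i+h}-X^{(i)}_{a_i+h}\big)=\int_{a_i}^{a_i+h}\varepsilon\big(\mu(X_s)-\mu(X^{(i)}_s)\big)\,ds\ \ge\ \big((1-2\theta)\gamma-4\theta K\big)h .$$

The right side is at least $(\gamma-6\theta K)h=\gamma h/2$. ∎

The second lemma says that such a shift survives, in the mean, until time $1$. Let $u_t(x)$ be the expectation at time $t$ of the solution started at $x$.

**Lemma 2.** *There is $\kappa>0$ such that $u_t(y)-u_t(x)\ge\kappa\,(y-x)$ for all $t\in[0,\tau]$ and $-1\le x<y\le1$.*

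*Proof.* Let $Y$ be the solution started at $y$ and driven by $W$. Let $Y'$ be the solution started at $x$ and driven by $-W$, and let $T$ be their first meeting time. The strong Markov property at $T$ gives $\mathbb E[Y_t-Y_t';\,T\le t]=0$. Thus

$$u_t(y)-u_t(x)=\mathbb E[Y_t-Y'_t;\,T>t],$$

and $Y_t-Y_t'>0$ on $\{T>t\}$.

Put $\delta=(y-x)/2\in(0,1]$ and $Z_s=\delta+W_s-Ks$. Let $\rho$ be the exit time of $Z$ from $(0,\pi)$. On $\{\rho>t\}$ we have $|W|\le\pi+1<5$ on $[0,t]$. So (B) applies to both solutions and gives $Y_s-Y'_s\ge2Z_s>0$ for $s\le t$. Hence

$$u_t(y)-u_t(x)\ge2\,\mathbb E[Z_t;\,\rho>t].$$

The function $\phi(z)=e^{Kz}\sin z$ vanishes at $0$ and $\pi$ and satisfies $\frac12\phi''-K\phi'=-\lambda\phi$ with $\lambda=(K^2+1)/2$. By Itô's formula, $e^{\lambda s}\phi(Z_s)$ stopped at $\rho$ is a bounded martingale on $[0,t]$. Since $\phi(z)\le e^{K\pi}z$ on $[0,\pi]$,

$$\delta/2\le\phi(\delta)=e^{\lambda t}\,\mathbb E[\phi(Z_t);\,\rho>t]\le e^{\lambda+K\pi}\,\mathbb E[Z_t;\,\rho>t].$$

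The claim follows with $\kappa=\frac12e^{-\lambda-K\pi}$. ∎

The third lemma counts the cells that begin near the jump. Let

$$N=\#\{i\le n:\ |X_{a_i}|\le\sqrt h\}.$$

**Lemma 3.** *There are $b,q\in(0,1]$, independent of $n$ and $t_1,\dots,t_n$, such that $\mathbb P(N\ge b\sqrt n)\ge q$.*

*Proof.* Let $M$ be the same count for $B=x_0+W$ in place of $X$. Since $a_i\in[\frac12,1]$, the Gaussian densities of the $B_{a_i}$ are uniformly bounded below on $[-1,1]$. As $n\sqrt h=\sqrt{n\tau/2}$, we get $\mathbb EM\ge2b\sqrt n$ for some constant $b\in(0,1]$.

For $i<j$ we have $a_j-a_i\ge(j-i)h$, so

$$\mathbb P\big(|B_{a_j}|\le\sqrt h\ \big|\ \mathcal F_{a_i}\big)\le\frac{2\sqrt h}{\sqrt{2\pi(j-i)h}}\le\frac1{\sqrt{j-i}} .$$

Therefore $\mathbb EM^2\le\big(1+2\sum_{d=1}^nd^{-1/2}\big)\mathbb EM\le5\sqrt n\,\mathbb EM$. By the Paley–Zygmund inequality,

$$\mathbb P(M\ge b\sqrt n)\ge\mathbb P\big(M\ge\tfrac12\mathbb EM\big)\ge\frac{(\mathbb EM)^2}{4\,\mathbb EM^2}\ge\frac b{10}.$$

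By (F2), the law of $B$ is absolutely continuous with respect to that of $X$. So there is $q>0$ such that every Borel set $\Gamma\subset C[0,1]$ with $\mathbb P(B\in\Gamma)\ge b/10$ satisfies $\mathbb P(X\in\Gamma)\ge q$. Take for $\Gamma$ the set of paths whose count is at least $b\sqrt n$. ∎

## 4. Proof of the theorem

Let $G=g(W_{t_1},\dots,W_{t_n})$. We may assume that $G$ is integrable, since otherwise $\mathbb E|X_1-G|=\infty$.

**Step 1: the stopped walk.** Let $\ell=\lceil n^{1/4}\rceil$ and $S_0=0$. For $i=1,\dots,n$ define

$$\eta_i=\mathbf 1_A(w_i)-\mathbf 1_A(\widehat w_i),\qquad H_i=\mathbf 1\big\{|X_{a_i}|\le\sqrt h,\ |S_{i-1}|<\ell\big\},\qquad S_i=S_{i-1}+H_i\eta_i,$$

and put $Q=\sum_{i=1}^nH_i$. The walk has steps in $\{-1,0,1\}$ and is frozen once it reaches $\pm\ell$. Hence $|S_n|\le\ell$.

The variable $H_i$ is $\mathcal F_{a_i}$-measurable. The variable $\eta_i$ is centred, $\mathcal F_{a_i+h}$-measurable and independent of $\mathcal F_{a_i}$. So the steps are orthogonal, and $\mathbb ES_n^2\le\mathbb EQ$.

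If the walk reaches $\pm\ell$, then $S_n^2=\ell^2\ge\sqrt n$. If it does not, then $Q=N$. By Lemma 3,

$$2\,\mathbb EQ\ \ge\ \mathbb E[S_n^2+Q]\ \ge\ \mathbb E\min\{\sqrt n,N\}\ \ge\ qb\sqrt n.\tag{3}$$

**Step 2: its correlations with $G$ and $X_1$.** The map $R_i$ preserves $\mathbb P$, fixes $H_i$ and exchanges $w_i$ with $\widehat w_i$. Hence, for every integrable $F$,

$$\mathbb E[H_i\eta_iF]=\mathbb E\big[H_i\mathbf 1_A(w_i)\,(F-F\circ R_i)\big].\tag{4}$$

Since $G\circ R_i=G$ for every $i$, this gives $\mathbb E[S_nG]=0$.

Next put $t=1-a_i-h\in[0,\tau]$ and take $F=\mathbb E[X_1\mid\mathcal F_{a_i+h}]=u_t(X_{a_i+h})$. Then $F\circ R_i=u_t(X^{(i)}_{a_i+h})$. On the event $\{H_i=1,\ w_i\in A\}$, Lemmas 1 and 2 give $\varepsilon(F-F\circ R_i)\ge\kappa\gamma h/2$. By independence, this event has probability $\alpha\,\mathbb EH_i$. Since $H_i\eta_i$ is $\mathcal F_{a_i+h}$-measurable, (4) yields

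$$\varepsilon\,\mathbb E[H_i\eta_iX_1]=\varepsilon\,\mathbb E[H_i\eta_iF]\ \ge\ \tfrac12\alpha\kappa\gamma h\;\mathbb EH_i.\tag{5}$$

**Step 3: conclusion.** Sum (5) over $i$, and use (3) and $h=\tau/(2n)$:

$$\ell\;\mathbb E|X_1-G|\ \ge\ \varepsilon\,\mathbb E\big[S_n(X_1-G)\big]\ =\ \varepsilon\,\mathbb E[S_nX_1]\ \ge\ \tfrac12\alpha\kappa\gamma h\;\mathbb EQ\ \ge\ \frac{\alpha\kappa\gamma\tau qb}{8\sqrt n}.$$

Since $\ell\le2n^{1/4}$, the theorem holds with $c=\alpha\kappa\gamma\tau qb/16$. ∎

## 5. Multiplicative noise

As in [1], the Lamperti transform extends the bound to elliptic diffusion coefficients. The following statement contains [1, Corollary 1]. It does not cover the degenerate or merely piecewise smooth diffusion coefficients for which [2] proves the $L^2$ bound.

**Corollary.** *Let $\mu$ be bounded and Borel, with distinct one-sided limits at some point $\xi$. Let $\sigma\in C^1(\mathbb R)$ with $\sigma$ and $\sigma'$ bounded and $m:=\inf|\sigma|>0$. Then the conclusion of the theorem holds for the solution of $dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t$, $X_0=x_0$.*

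*Proof.* The map $\psi(x)=\int_0^x dv/\sigma(v)$ is a $C^2$ bijection of $\mathbb R$ with Lipschitz constant $1/m$. By Itô's formula, $\psi(X)$ solves an equation of the form (1) with drift $(\mu/\sigma-\sigma'/2)\circ\psi^{-1}$. This drift is bounded and Borel, and it has distinct one-sided limits at $\psi(\xi)$. Apply the theorem to $\psi(X)$ and use $|X_1-G|\ge m\,|\psi(X_1)-\psi(G)|$. ∎
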